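\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dh}{\mathcal{D}_h}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Initial segments of the hyperdegrees:\\ a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Kjos-Hanssen and Shore [2010] says that all sublattices of hyperarithmetic lattices occur as initial segments of the hyperdegrees, $\Dh$. It cannot be proved at full strength, because it is false: we exhibit a recursive modular lattice that does not occur. We give a short proof of the theorem, with its bound on the top degree, under the added hypothesis that the finitely generated sublattices of the given lattice are well founded. This covers all countable locally finite lattices, and so Sacks's conjecture on distributive ones. The proof uses one gluing lemma for finite spaces and no forcing language.
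\end{abstract}

\tableofcontents

\section{Introduction}

For the Turing degrees, the countable initial segments are completely understood. Spector [1956] built a minimal degree, Lerman [1971] realized all finite lattices, and Lachlan and Lebeuf [1976] realized all countable uppersemilattices (\emph{usls}) with least element. The degrees of constructibility are more restrictive. Under suitable set theoretic hypotheses, Adamowicz [1977] realized the countable constructible usls that are well founded. Lubarsky [1987] showed that a countable lattice with top can be realized only if it is complete.

For the hyperdegrees, Gandy and Sacks [1967] built a minimal degree and Thomason [1970] realized the finite distributive lattices. Sacks conjectured that the countable distributive lattices can all be realized. Kjos-Hanssen and Shore [2010, Theorem 1.2] derived the conjecture from the following statement. (In their paper and here, lattices have $0$ and $1$, and sublattices contain both.)
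\begin{itemize}
\item[$(*)$] If $\cK$ is a sublattice of a hyperarithmetic lattice, then there is a $G\leq_h\cO\oplus\cK$ such that $\cK$ is isomorphic to the hyperdegrees below that of $G$.
\end{itemize}
Our aim is a simpler proof of their theorem. We do not prove it in this generality, for the following reason.

\begin{theorem}\label{ctrex}
There is a recursive modular lattice that is not isomorphic to an initial segment of $\Dh$. Hence $(*)$ is false.
\end{theorem}

The proof is in \S\ref{quest} and can be read on its own. Remark \ref{error} there locates an error in the published argument. The counterexample uses an infinite descending chain generated by finitely many elements. Our main result is that excluding such chains is enough.

\begin{theorem}\label{main}
Let $\cK$ be a countable lattice each of whose finitely generated sublattices is well founded and has a hyperarithmetic copy. Then there is a $G$ arithmetic in $\cO\oplus\cK$ such that $\cK$ is isomorphic to the hyperdegrees below that of $G$.
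\end{theorem}

\begin{corollary}
Statement $(*)$ holds whenever the finitely generated sublattices of $\cK$ are well founded. Its conclusion also holds for every countable locally finite lattice, and so for every countable distributive lattice.
\end{corollary}

\begin{proof}
A finitely generated sublattice of a hyperarithmetic lattice is r.e.\ in that lattice, hence hyperarithmetic. Finite lattices are well founded and recursive. Finitely generated distributive lattices are finite.
\end{proof}

The only earlier argument we know for Sacks's conjecture is that of Kjos-Hanssen and Shore. Barnes [2021] adapts it to finite lattices with the same main ingredients. We keep its overall plan: a condition carries a finite set of congruences to be preserved, and enlargements of that set can be forgotten during a Gandy--Sacks fusion. The savings are as follows.
\begin{itemize}
\item Conditions are products of unrelated finite spaces, so no nested sequence of representations is built. Nor is a universal locally finite lattice needed.
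\item One gluing lemma replaces the separate constructions of meet and homogeneity interpolants, and one splitting lemma replaces their separate uses.
\item A direct argument about $\Pi^1_1$ sets (Proposition \ref{capture}) replaces the ramified language, the forcing relation, the preservation of $\omega_1^{CK}$ and the diagonalization requirements.
\end{itemize}

Several other ideas are borrowed. Our spaces are lattice valued ultrametric spaces with the order reversed (see Braunfeld [2019]). Gluing chains onto them descends from J\'onsson [1953], Lerman [1971] and Pudl\'ak [1976]. Relabeling them over a smaller lattice follows Kjos-Hanssen [2002]. The well foundedness hypothesis is a local form of Adamowicz's. Proposition \ref{capture} follows the classical pattern for proving closure under the Suslin operation (Marczewski [1935]), with terminology from Galvin and Prikry [1973]. Theorem \ref{ctrex} is an effective counterpart of Lubarsky's obstruction. It uses positive formulas in $\leq$ and $\vee$ in the manner of Shore [2007].

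We assume only the following standard facts (see Sacks [1990, Part A] and Moschovakis [2009, Chapter 4]). Number parameters are allowed throughout.
\begin{itemize}
\item[(H1)] The relation $\leq_h$ is $\Pi^1_1$. A total function on $\omega$ is hyperarithmetic in $X$ iff its graph is $\Pi^1_1$ in $X$, and also iff its graph is $\Sigma^1_1$ in $X$.
\item[(H2)] The hyperarithmetic reals have a $\Pi^1_1$ set of indices such that every $\Pi^1_1$ property of these reals is, uniformly, a $\Pi^1_1$ property of their indices. If $R(X,Y)$ is $\Pi^1_1$, then so is $(\exists Y\leq_hX)R(X,Y)$ (Kleene).
\item[(H3)] Every $\Pi^1_1$ relation contains the $\Pi^1_1$ graph of a partial function with the same domain. The values may be numbers (Kreisel) or reals (Kondo--Addison).
\item[(H4)] Every $\Pi^1_1$ subset of $2^\omega$ has the form $\{X\mid T^X\text{ has no infinite path}\}$, where $T^X\subseteq\omega^{<\omega}$ is a tree and $s\in T^X$ is decided recursively from $s$ and $X\upharpoonright|s|$.
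\end{itemize}

In \S\ref{forcing} we state the representation theorem that we need and define the forcing. Fusion is treated in \S\ref{fusionsec}, and Theorem \ref{main} is deduced in \S\ref{versec}. The representation theorem is proved in \S\ref{repsec}. The counterexample and a question are in \S\ref{quest}.

\section{Finite spaces and the notion of forcing}\label{forcing}

\begin{definition}
Let $\cM$ be a lattice. An \emph{$\cM$-space} is a nonempty finite set $A$ with a symmetric function $e:A^2\to\cM$, called \emph{agreement}, such that $e(p,q)=1$ iff $p=q$, and
\[
e(p,q)\wedge e(q,r)\leq e(p,r).
\]
We write $p\equiv_xq$ if $x\leq e(p,q)$. The displayed inequality says exactly that all these \emph{congruences} $\equiv_x$ are transitive. A \emph{homomorphism} is a map $h$ such that $p\equiv_xq$ implies $h(p)\equiv_xh(q)$ for all $x\in\cM$. An \emph{embedding} is a map that preserves $e$.
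\end{definition}

The following theorem is proved in \S\ref{repsec}.

\begin{theorem}\label{rep}
To each lattice $\cM$ one can assign a class of $\cM$-spaces, called \emph{basic}, that contains the one point spaces, is closed under isomorphism, and can be listed recursively in any presentation of $\cM$, so that the following hold.
\begin{enumerate}
\item If $B$ is basic, $b\in B$ and $w\in\cM$, then some basic space extending $B$ has a point $c$ with $e(p,c)=e(p,b)\wedge w$ for all $p\in B$.
\item Let $A$ and $B$ be basic, let $a\neq a'$ be in $A$, and let $w=e(a,a')$. There is a basic $B^*$ extending $B$ such that, whenever $b\equiv_wb'$ in $B$, there are homomorphisms $h_1,\dots,h_4:A\to B^*$ with
\[
b=h_1(a),\qquad h_t(a')=h_{t+1}(a)\ \ (t=1,2,3),\qquad h_4(a')=b'.
\]
\item Let $\cM$ be a sublattice of $\cM'$. Every basic $\cM$-space is a basic $\cM'$-space. For every basic $\cM'$-space and finite $F\subseteq\cM$, there is a basic $\cM$-space with the same points and the same congruences $\equiv_x$ for $x\in F$.
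\end{enumerate}
\end{theorem}

Fix $\cK$ as in Theorem \ref{main}. We may assume $0\neq1$. For finite $F\subseteq\cK$, let $\gen F$ be the sublattice generated by $F$. We name its elements by lattice terms over $F$. By hypothesis the ordering of these terms is hyperarithmetic. So there is a hyperarithmetic list $C^F_0,C^F_1,\dots$ of basic $\gen F$-spaces in which each isomorphism type occurs infinitely often. No uniformity in $F$ is assumed.

A \emph{block} is a space whose points are binary strings of a common positive length. The \emph{product} $AB$ of two blocks is the block of all concatenations $pq$ with $p\in A$ and $q\in B$, where $e(pq,p'q')=e(p,p')\wedge e(q,q')$.

\begin{definition}
A \emph{condition} $P=(F;A_0,A_1,\dots)$ consists of a finite set $F=F(P)\subseteq\cK$ and a hyperarithmetic sequence of $\gen F$-blocks such that each basic $\gen F$-space embeds in infinitely many $A_i$.

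A condition $Q=(F';B_0,B_1,\dots)$ \emph{extends} $P$, written $Q\leq P$, if $F'\supseteq F$ and there are $0=i_0<i_1<\cdots$ such that each $B_j$ is a subset of the product $A_{i_j}\cdots A_{i_{j+1}-1}$ and inherits from it the congruences $\equiv_x$ for $x\in F$.
\end{definition}

Extension is transitive. Conditions exist, since we can take for $A_i$ a copy of $C^F_i$.

Let $[P]\subseteq2^\omega$ be the compact set of all $X=p_0p_1\cdots$ with $p_i\in A_i$. For $x\in\gen F$, we say $X\equiv_xY$ \emph{in $P$} if $X$ and $Y$ are congruent modulo $x$ in every block. Let $X^P_x$ result from replacing each $p_i$ by the lexicographically least point of $A_i$ congruent to it modulo $x$. Thus $X\equiv_xY$ in $P$ iff $X^P_x=Y^P_x$, and $X^P_1=X$. If $Q\leq P$ and $x\in F(P)$, then $[Q]\subseteq[P]$ and the two meanings of $\equiv_x$ agree on $[Q]$.

A \emph{node of level $n$} of $P$ is a member of $A_0\cdots A_{n-1}$ (the empty string if $n=0$). The tail $(F;A_n,A_{n+1},\dots)$ is a condition, denoted $P^{(n)}$. For a string $\sigma$ and a condition $R$, we form $\sigma R$ by prefixing $\sigma$ to each point of the first block of $R$. The extensions of $\sigma R$ are exactly the $\sigma R'$ with $R'\leq R$. If $\sigma$ is a node of level $n$ of $P$, then $\sigma P^{(n)}\leq P$.

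To \emph{cut} a basic space $C$ from $P$, we find a copy of $C$ in some $A_i$ and prefix one fixed node of level $i$ to all of its points. This gives a subspace of $A_0\cdots A_i$ isomorphic to $C$. We call $P^{(i+1)}$ the \emph{remainder}. Cutting the terms of a hyperarithmetic sequence in turn, each from the last remainder, requires only a search. It therefore yields a hyperarithmetic sequence of blocks.

\begin{lemma}\label{change}
Let $P$ be a condition and $F=F(P)$.
\begin{enumerate}
\item For each finite $F'$ with $F\subseteq F'\subseteq\cK$, there is a $Q\leq P$ with $F(Q)=F'$.
\item For each $Q\leq P$, there is an $R\leq P$ with $F(R)=F$ and $[R]\subseteq[Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use Theorem \ref{rep}(3). For (1), search for basic $\gen F$-spaces $D_n$ with the same points as $C^{F'}_n$ and the same congruences for $x\in F$. Cut $D_0,D_1,\dots$ from $P$, and give the $n$th resulting block the agreement function of $C^{F'}_n$. For (2), cut $C^F_0,C^F_1,\dots$ from $Q$.
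\end{proof}

\section{The fusion lemma}\label{fusionsec}

\begin{lemma}[Fusion]\label{fusion}
Let $S_{n,k}\subseteq2^\omega$ be uniformly $\Pi^1_1$. Suppose that for all $n$ and $Q\leq P$ there are $R\leq Q$ and $k$ with $[R]\subseteq S_{n,k}$. Then there are $Q\leq P$ and a hyperarithmetic function $\sigma\mapsto k(\sigma)$ such that $[\sigma Q^{(n)}]\subseteq S_{n,k(\sigma)}$ for all $n$ and all nodes $\sigma$ of level $n$ of $Q$.
\end{lemma}

\begin{proof}
Let $F=F(P)$. Stage $n$ begins with blocks $B_0,\dots,B_{n-1}$ and a condition $R$ with $F(R)=F$, such that these blocks followed by those of $R$ form an extension of $P$. Initially $R=P$.

Take each $\sigma\in B_0\cdots B_{n-1}$ in turn. Since $\sigma R\leq P$, the hypothesis and Lemma \ref{change}(2) give a condition $R'$ and a number $k=k(\sigma)$ with
\begin{equation}\label{step}
R'\leq R,\qquad F(R')=F,\qquad[\sigma R']\subseteq S_{n,k}.
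\end{equation}
Replace $R$ by $R'$. After the last $\sigma$, cut $C^F_n$ from $R$ to obtain $B_n$, and pass the remainder to stage $n+1$.

As $F$ is fixed, (H2) shows that (\ref{step}) is $\Pi^1_1$ in $n,k,\sigma$ and indices for $R$ and $R'$. The relation describing a cut and its remainder is likewise $\Pi^1_1$. By (H3), all choices can be made by partial functions with $\Pi^1_1$ graphs. The map sending $n$ to the outcome of stage $n$ is then total with a $\Pi^1_1$ graph, so it is hyperarithmetic. Hence $Q=(F;B_0,B_1,\dots)$ is a condition extending $P$. Its tail $Q^{(n)}$ extends every $R'$ chosen at stage $n$, which gives the required inclusions.
\end{proof}

Say that $P$ \emph{rejects} a set $S$ if no $Q\leq P$ has $[Q]\subseteq S$. Consider these countably many sets of conditions $P$.
\begin{itemize}
\item[(a)] For $x\in\cK$ and $m\in\omega$: $x\in F(P)$, and all members of $[P]$ have the same first $m$ bits.
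\item[(b)] For a uniformly $\Pi^1_1$ sequence $S_0,S_1,\dots$: either $[P]\subseteq\bigcap_nS_n$, or $P$ rejects some $S_n$.
\end{itemize}
The sets (a) are dense: apply Lemma \ref{change}(1) and pass to some $\sigma Q^{(m)}$. The sets (b) are dense too. If no extension of $P$ rejects any $S_n$, then the fusion lemma applies with $S_{n,k}=S_n$.

A sequence $P_0\geq P_1\geq\cdots$ is \emph{generic} if it meets all the sets (a) and (b). Then $\bigcap_i[P_i]$ has exactly one member, which we call $G$.

\begin{proposition}\label{capture}
If the sequence is generic and $G$ belongs to a $\Pi^1_1$ set $S$, then $[P_i]\subseteq S$ for some $i$.
\end{proposition}

\begin{proof}
Take trees $T^X$ for $S$ as in (H4). For $s\in\omega^{<\omega}$ let
\[
S_s=\{X\mid\text{no infinite path of $T^X$ extends }s\}.
\]
These sets are uniformly $\Pi^1_1$, with $S_\emptyset=S$ and $S_s=\bigcap_nS_{sn}$. Call $s$ \emph{bad} if no $[P_i]$ is contained in $S_s$.

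Suppose $s$ is bad. By (b), some $P_i$ rejects some $S_{sn}$, and so $sn$ is bad. Also $s\in T^G$. Otherwise $S_s$ would contain every $X$ with the same first $|s|$ bits as $G$, and by (a) it would contain some $[P_i]$.

If $\emptyset$ were bad, we would thus obtain an infinite path of $T^G$. This is impossible since $G\in S$.
\end{proof}

A \emph{reduction} is a partial function $(X,n)\mapsto\Phi(X)(n)\in\{0,1\}$ with a $\Pi^1_1$ graph. By (H1) and (H3), every set hyperarithmetic in $X$ is $\Phi(X)$ for some reduction $\Phi$. Uniformizing a universal $\Pi^1_1$ set gives an effective list of all reductions.

\begin{corollary}[Continuity]\label{cont}
If a reduction $\Phi$ is total on $[P]$, then there is a $Q\leq P$ such that, for $X\in[Q]$, the value $\Phi(X)(n)$ is obtained by applying a fixed hyperarithmetic function to the level $n$ node of $Q$ along $X$.
\end{corollary}

\begin{proof}
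Let $S_{n,k}=\{X\mid\Phi(X)(n)=k\}$. Given $n$ and $Q\leq P$, take a generic sequence starting with $Q$. Its real lies in some $S_{n,k}$, so Proposition \ref{capture} gives $R\leq Q$ with $[R]\subseteq S_{n,k}$. Now apply the fusion lemma.
\end{proof}

\section{Verifying the initial segment}\label{versec}

Let $\Phi$ be total on $[Q]$ and let $z\in\gen{F(Q)}$. We call $\Phi$ \emph{$z$-invariant on $Q$} if $X\equiv_zY$ in $Q$ implies $\Phi(X)=\Phi(Y)$. We call $Q$ \emph{canonical} for $\Phi$ if this implication and its converse both hold for some $z\in F(Q)$. A homomorphism from a space into $[Q]$ is the same thing as a sequence of homomorphisms into the blocks of $Q$.

\begin{lemma}[Splitting]\label{split}
Let $F=F(Q)$ and let $\Phi$ be $z$-invariant on $Q$. Suppose there is no $w<z$ in $\gen F$ such that $\Phi$ is $w$-invariant on some $Q'\leq Q$ with $F(Q')=F$. Let $\sigma,\tau$ be nodes of level $k$ of $Q$, let $A$ be a basic $\gen F$-space, and let $a\not\equiv_za'$ in $A$. Then there is a homomorphism $h:A\to[Q^{(k)}]$ with
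\[
\Phi(\sigma h(a))\neq\Phi(\tau h(a')).
\]
\end{lemma}

\begin{proof}
Suppose not, and put $R=Q^{(k)}$. Constant maps are homomorphisms, so $\Phi(\sigma X)=\Phi(\tau X)$ for all $X\in[R]$. Hence $\Phi(\sigma h(a))=\Phi(\sigma h(a'))$ for every homomorphism $h:A\to[R]$.

Let $w=e(a,a')\wedge z$, so that $w<z$. By Theorem \ref{rep}(1), some basic $A^+$ extending $A$ has a point $c$ with $e(a',c)=z$ and $e(a,c)=w$. By $z$-invariance,
\begin{equation}\label{same}
\Phi(\sigma h(a))=\Phi(\sigma h(c))\quad\text{for every homomorphism }h:A^+\to[R].
\end{equation}

For each $n$, search for a basic $C^*_n$ extending $C^F_n$ as in Theorem \ref{rep}(2), applied to $A^+$ and its points $a,c$. Cut $C^*_0,C^*_1,\dots$ from $R$. Let $R'\leq R$ be the condition, with $F(R')=F$, whose $n$th block is the copy of $C^F_n$ inside the copy of $C^*_n$.

Suppose $X\equiv_wY$ in $R'$. Choosing four homomorphisms into each $C^*_n$, we obtain homomorphisms $h_1,\dots,h_4:A^+\to[R]$ with
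\[
X=h_1(a),\qquad h_t(c)=h_{t+1}(a)\ \ (t=1,2,3),\qquad h_4(c)=Y.
\]
By (\ref{same}), $\Phi(\sigma X)=\Phi(\sigma Y)$. So $\Phi$ is $w$-invariant on $\sigma R'\leq Q$, contrary to hypothesis.
\end{proof}

\begin{proposition}\label{canon}
If a reduction $\Phi$ is total on $[P]$, then some extension of $P$ is canonical for $\Phi$.
\end{proposition}

\begin{proof}
We may assume that $P$ itself satisfies the conclusion of Corollary \ref{cont}. Let $F=F(P)$. Consider the $z\in\gen F$ such that $\Phi$ is $z$-invariant on some $Q\leq P$ with $F(Q)=F$. The element $1$ is among them. As $\gen F$ is well founded, we can choose a minimal such $z$, with witness $Q=(F;A_0,A_1,\dots)$. Lemma \ref{split} applies to $Q$ and $z$.

We build blocks $B_n\cong C^F_n$, each a subspace of a product of consecutive $A_i$. Given $B_0,\dots,B_{n-1}$, cut a copy $B$ of $C^F_n$ from the unused tail of $Q$. Then treat in turn each choice of $\rho,\rho'\in B_0\cdots B_{n-1}$ and $a\not\equiv_za'$ in $B$, as follows.

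The strings $\rho a$ and $\rho'a'$ are nodes of $Q$ of the same level $k$. Apply Lemma \ref{split} to these nodes and the space $B$. By continuity, we can truncate the resulting $h$ to a homomorphism $g:B\to A_k\cdots A_l$ such that the strings $\rho a\,g(a)$ and $\rho'a'g(a')$ already determine different values of $\Phi$ at some argument. Find such a $g$ by search, and lengthen every $p\in B$ to $p\,g(p)$. This changes no agreements, since
\[
e(p,q)\wedge e(g(p),g(q))=e(p,q).
\]
Differences in $\Phi$ secured earlier also persist. When all choices have been treated, let $B_n=B$.

All searches are recursive in fixed hyperarithmetic data, and $\gen{F\cup\{z\}}=\gen F$. So $Q'=(F\cup\{z\};B_0,B_1,\dots)$ is a condition extending $Q$. It inherits every congruence from $Q$, so $\Phi$ is $z$-invariant on $Q'$. If $X\not\equiv_zY$ in $Q'$, then they are incongruent in some $B_n$, and the construction of $B_n$ ensures $\Phi(X)\neq\Phi(Y)$.
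\end{proof}

\begin{lemma}[Computation]\label{comp}
Let $\Phi$ and $\Psi$ be reductions total on $[P]$. Suppose $\Phi(X)=\Phi(Y)$ implies $\Psi(X)=\Psi(Y)$ for $X,Y\in[P]$. Then $\Psi(X)\leq_h\Phi(X)$ for all $X\in[P]$.
\end{lemma}

\begin{proof}
On $[P]$ both graphs are also $\Sigma^1_1$, since a value is $k$ iff it is not $1-k$. Now $\Psi(X)(n)=k$ iff some $Y\in[P]$ has $\Phi(Y)=\Phi(X)$ and $\Psi(Y)(n)=k$. This is $\Sigma^1_1$ in $\Phi(X)$, so (H1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{canon}, the following sets of conditions $P$ are dense.
\begin{itemize}
\item[(c)] For a reduction $\Phi$: either $P$ rejects $\{X\mid\Phi(X)\text{ is total}\}$, or $P$ is canonical for $\Phi$.
\end{itemize}
Take a generic sequence $\gen{P_i}$ that also meets these sets. For $x\in\cK$ put
\[
\mathbf g_x=\deg_h(G^{P_i}_x),\quad\text{where }x\in F(P_i).
\]
The maps $X\mapsto X^P_x$ are reductions total on $[P]$. If $j\geq i$, then $X\mapsto X^{P_i}_x$ and $X\mapsto X^{P_j}_x$ identify the same pairs in $[P_j]$. By Lemma \ref{comp}, $\mathbf g_x$ does not depend on $i$. The same lemma shows that $x\leq y$ implies $\mathbf g_x\leq\mathbf g_y$. Also $\mathbf g_1=\deg_h(G)$.

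\emph{If $\mathbf g_x\leq\mathbf g_y$, then $x\leq y$.} Choose $P=P_i$ with $x,y\in F(P)$, and a reduction $\Phi$ with $\Phi(G^P_y)=G^P_x$. The set
\[
\{X\in[P]\mid\Phi(X^P_y)=X^P_x\}
\]
is $\Pi^1_1$ and contains $G$. By Proposition \ref{capture}, it contains $[P_j]$ for some $j\geq i$. So $X\equiv_yY$ implies $X\equiv_xY$ in $P_j$. By Theorem \ref{rep}(1), some block of $P_j$ has points $p,q$ with $e(p,q)=y$. Take $X,Y\in[P_j]$ that pass through $p$ and $q$ respectively and coincide in all other blocks. Then $X\equiv_yY$, so $p\equiv_xq$, that is, $x\leq y$.

\emph{Every degree below $\mathbf g_1$ is some $\mathbf g_z$.} Suppose $\Phi(G)$ is total. Totality is $\Pi^1_1$, so by Proposition \ref{capture} no $P_i$ rejects it. By (c), some $P_i$ is canonical for $\Phi$, with witness $z\in F(P_i)$. Lemma \ref{comp} gives $\Phi(G)\equiv_hG^{P_i}_z$.

Thus $x\mapsto\mathbf g_x$ is the required isomorphism, and it remains to bound $G$. Code a condition by $F$, an index for the ordering of the terms over $F$, and an index for the sequence of blocks. By (H2), the set of codes and the extension relation are arithmetic in $\cO\oplus\cK$. On codes, the statements ``$[P]\subseteq S$'' and ``$P$ is canonical for $\Phi$'' are $\Pi^1_1$, uniformly in indices for the $\Pi^1_1$ set $S$ and the reduction $\Phi$. So $\cO$ decides them. Rejection adds one number quantifier. Hence a fixed finite jump of $\cO\oplus\cK$ uniformly decides membership in the sets (a), (b) and (c). Meeting them in order, always by the least available code, makes $G$ arithmetic in $\cO\oplus\cK$.
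\end{proof}

\section{The representation theorem}\label{repsec}

\begin{lemma}[Gluing]\label{glue}
Let two or three $\cM$-spaces, the \emph{pieces}, be given. Suppose any two have exactly one common point, their \emph{joint}. If there are three pieces, suppose also that the joints are distinct and that, for a single $w$, the two joints in each piece have agreement $w$. Then the union is an $\cM$-space extending each piece if we set
\[
e(p,q)=e(p,j)\wedge e(j,q)
\]
for $p$ and $q$ in different pieces with joint $j$.
\end{lemma}

\begin{proof}
Distinct points do not receive agreement $1$. With two pieces, $\equiv_x$ on the union arises by merging the two classes of the joint, so it is transitive.

With three pieces, the definition can be ambiguous only if $p$ is the joint of two pieces and $q$ lies in the third. Let $j,j'$ be the joints in the third. The candidate values are $w\wedge e(j,q)$ and $w\wedge e(j',q)$, and they are equal because $j\equiv_wj'$.

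For transitivity, let $p\equiv_xq\equiv_xr$. By the case of two pieces, we may assume that these points come from three different pieces. Then $q$ is congruent modulo $x$ to both joints in its piece, so $x\leq w$. Each of $p$ and $r$ is congruent modulo $x$ to one joint in its own piece, and hence to both. In particular both are congruent to the joint of their two pieces, so $p\equiv_xr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
We use two operations on a space $B$.

To \emph{attach} a point $c$ to $b\in B$ by $w<1$, glue to $B$ the space $\{b,c\}$ with $e(b,c)=w$.

Now let $a\neq a'$ be in a space $A$, let $w=e(a,a')$, and let $b\equiv_wb'$ in $B$. To \emph{link} $b$ to $b'$ by $(A,a,a')$, first attach a point $c$ to $b$ by $w$. Then $e(b,c)=e(b',c)=w$. Take four new copies $(A_t,a_t,a'_t)$ of $(A,a,a')$. Use the three piece case of Lemma \ref{glue} twice, first to add $A_1,A_2$ and then to add $A_3,A_4$, with the identifications
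\[
b=a_1,\quad a'_1=a_2,\quad a'_2=c\qquad\text{and}\qquad c=a_3,\quad a'_3=a_4,\quad a'_4=b'.
\]

The \emph{basic} spaces are those generated, up to isomorphism, from one point spaces by attaching and linking, where in a link both $A$ and $B$ must already be basic. They can be listed recursively in a presentation of $\cM$. For (1), attach a point, or take $c=b$ if $w=1$. For (2), link in turn all the pairs $b\equiv_wb'$ of the original $B$. The first assertion of (3) holds because both operations use only meets.

For the rest of (3), we show that for each basic $\cM'$-space $(C,e)$ and each finite $F\subseteq\cM$, there is a basic $\cM$-space $C^-=(C,e^-)$ that has $e^-\leq e$ and the same congruences for $x\in F$. We use induction on the construction of $C$, for all $F$ at once. One point spaces are trivial.

If $C$ arises by attaching a point to $B$ by $w$, take $B^-$ for $F$ and attach the point by $\bigvee\{x\in F\mid x\leq w\}$ instead.

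If $C$ arises by linking $b$ to $b'$ in $B$ by $(A,a,a')$, first take $A^-$ for $F$ and put $v=e^-(a,a')$. Then take $B^-$ for $F\cup\{v\}$. Since $v\leq e(a,a')\leq e(b,b')$, we have $b\equiv_vb'$ in $B^-$. So we may link $b$ to $b'$ in $B^-$ by $(A^-,a,a')$.

In both cases each value of $e$ on $C$ is a meet of values from the pieces, and the corresponding value of $e^-$ is the meet of their replacements. Each replacement lies below the original value and above the same members of $F$. The same is therefore true of the meets.
\end{proof}

\section{A counterexample and a question}\label{quest}

\begin{proof}[Proof of Theorem \ref{ctrex}]
For a subgroup $H$ of $\ZZ^2$, let $\QQ H$ be its rational span. Let $\cL$ consist of the pairs $(H,N)$ of subgroups $H\leq\ZZ^2$ and $N\leq\QQ^2$ such that
\[
\QQ H\subseteq N\quad\text{and}\quad N/\QQ H\text{ is finitely generated}.
\]
Order the pairs by inclusion in both coordinates. The map $H\mapsto\QQ H$ preserves sums and intersections. For two members of $\cL$, the group $(N+N')/(\QQ H+\QQ H')$ is a quotient of $N/\QQ H\times N'/\QQ H'$, and $(N\cap N')/(\QQ H\cap\QQ H')$ embeds in that product. Both are thus finitely generated.

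So $\cL$ is closed under coordinatewise sum and intersection. It is a modular lattice with bottom $(0,0)$ and top $(\ZZ^2,\QQ^2)$. Its members are given by finite lists of generators for $H$ and $N/\QQ H$. Inclusion, sum and intersection are computable from these lists by linear algebra over $\ZZ$ and $\QQ$, so $\cL$ is recursive.

\emph{A gap in $\cL$.} For integers $i,j$ write $[i,j]=(\ZZ(i,j),\QQ(i,j))$. With $m=2^n$, let $\bar t_n$ be the sextuple
\begin{gather*}
a_n=[m,0],\qquad b_n=[0,m],\qquad c_n=[m,m],\qquad d_n=[m,2m],\\
u_n=\bigl(0,\ZZ(\tfrac1m,0)\bigr),\qquad v_n=\bigl(0,\ZZ(0,\tfrac1m)\bigr).
\end{gather*}
Its join is $s_n=(2^n\ZZ^2,\QQ^2)$, so $u_k\leq s_n$ for all $k$ and $n$. If $(H,N)$ lies below every $s_n$, then $H=0$. So $N$ is finitely generated and omits some $(2^{-k},0)$. Hence
\begin{equation}\label{gap}
\text{no element of $\cL$ is above every $u_k$ and below every $s_n$.}
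\end{equation}

\emph{Each sextuple defines the next.} Let $\theta(a,b,c,d,u,v;a',b',c',d',u',v')$ be the conjunction of the following six lines.
\[
\begin{array}{ll}
b'\leq b,\qquad & b'\vee d=a\vee d;\\
a'\leq a, & a'\vee c=b'\vee c;\\
c'\leq c, & c'\vee b=a'\vee b;\\
d'\leq d, & d'\vee b=a'\vee b;\\
u'\leq a, & u'\vee d=v\vee d;\\
v'\leq b, & v'\vee c=u'\vee c.
\end{array}
\]
Then $\theta(\bar t_n;\bar t_{n+1})$ holds. The inequalities are immediate, and the equations follow, in order, from
\[
\begin{array}{ll}
(0,2m)+(m,0)=(m,2m),\qquad & (2m,0)+(0,2m)=2(m,m),\\[2pt]
(2m,2m)-(2m,0)=2(0,m),\qquad & (2m,4m)-(2m,0)=4(0,m),\\[2pt]
(\tfrac1{2m},0)+(0,\tfrac1m)\in\QQ(1,2), & (0,\tfrac1{2m})+(\tfrac1{2m},0)\in\QQ(1,1).
\end{array}
\]
Moreover, $\bar t_{n+1}$ is the only solution of $\theta(\bar t_n;\cdot)$ in $\cL$. Indeed, $a_n,b_n,c_n,d_n$ have pairwise meet $0$. In a modular lattice, $y\leq p$ and $p\wedge q=0$ imply $y=(y\vee q)\wedge p$. So each line of $\theta$ in turn determines one more unknown.

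\emph{The hyperdegrees fill the gap.} Suppose $\cL$ is isomorphic to an initial segment of $\Dh$, and identify it with that segment. Since it has a top, its joins are those of $\Dh$. View each real as the join of six columns, and say that it \emph{represents} the sextuple of their hyperdegrees.

Let $R(X,Y)$ say that the sextuples represented by $X$ and $Y$ satisfy $\theta$ in $\Dh$. This is a conjunction of instances of $\leq_h$ between joins of columns, so it is $\Pi^1_1$, with no real parameters. If $X$ represents $\bar t_n$ and $R(X,Y)$ holds, then the inequalities in $\theta$ put the degrees of the columns of $Y$ in $\cL$. Thus, for such $X$, $R(X,Y)$ holds iff $Y$ represents $\bar t_{n+1}$.

By (H3), let $f$ be a partial function with $\Pi^1_1$ graph that uniformizes $R$. Choose $X_0$ representing $\bar t_0$, and put $X_{n+1}=f(X_n)$. Then $X_n$ represents $\bar t_n$ and has degree $s_n$.

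Fix $n$. For $k\geq n$, we have $X_k(j)=i$ iff there is a finite sequence $\gen{Y_n,\dots,Y_k}\leq_hX_n$ such that
\[
Y_n=X_n,\qquad f(Y_l)=Y_{l+1}\ \ (n\leq l<k),\qquad Y_k(j)=i.
\]
By (H2), this relation of $k,j,i$ is $\Pi^1_1$ in $X_n$. By (H1), the whole sequence $\gen{X_k\mid k\geq n}$ is hyperarithmetic in $X_n$.

Let $U_k$ be the fifth column of $X_k$, which has degree $u_k$, and let $U=\bigoplus_kU_k$. For each $n$, we have just seen that $\gen{U_k\mid k\geq n}\leq_hX_n$. The finitely many $U_k$ with $k<n$ are also hyperarithmetic in $X_n$, since $u_k\leq s_n$. So $\deg_h(U)$ is below every $s_n$, and in particular it belongs to $\cL$. It is also above every $u_k$. This contradicts (\ref{gap}).
\end{proof}

\begin{remark}\label{error}
The published proof of $(*)$ rests on Theorem 5.1 of Kjos-Hanssen and Shore [2010], which is itself false. It asserts the existence of an usl representation $\Theta=\bigcup\Theta_i$ with meet interpolants, and with homogeneity interpolants relative to each finite sublowersemilattice $\hat\cL$. The latter property implies the following for all large $i$. If each congruence of $\hat\cL$ that relates $\alpha_0,\alpha_1$ also relates $\beta_0,\beta_1$, then $\beta_0$ and $\beta_1$ are connected by a chain of pairs $\{f(\alpha_0),f(\alpha_1)\}$, where each $f:\Theta_i\to\Theta$ preserves the congruences of $\hat\cL$.

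Take the lattice of subspaces of the Fano plane. Let $\ell,m,m'$ be the three lines through a point $t$. Let $\hat\cL$ consist of $0$, $1$ and the four points off $\ell$. Choose distinct $\alpha_0\equiv_\ell\alpha_1$. They are congruent modulo no nonzero member of $\hat\cL$, so every pair $\beta_0,\beta_1$ qualifies.

Since $m\wedge m'=t\leq\ell$, meet interpolants connect $\alpha_0$ to $\alpha_1$ by congruences modulo $m$ and $m'$. Both $m$ and $m'$ are joins of members of $\hat\cL$, so every $f$ as above preserves these congruences. For large $i$ it follows that $f(\alpha_0)\equiv_tf(\alpha_1)$. Then all $\beta_0,\beta_1$ are congruent modulo $t$, which is impossible because $t\neq0$.

The faulty step is in the proof of their Proposition 5.6. It applies the join property of a representation of the whole lattice to a join computed in $\hat\cL$. This objection does not arise when $\hat\cL$ is the whole of a finite lattice, the case used by Barnes [2021].
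\end{remark}

Theorem \ref{ctrex} gives a negative answer to Question 6.4 of Kjos-Hanssen and Shore, which asks whether all hyperarithmetic usls can be realized. Their results on the two and three quantifier theories of $(\Dh,\leq)$ use only finite initial segments, which Theorem \ref{main} supplies. Their result on the two quantifier theory with $\vee$ and $\wedge$ was deduced from the realization of all recursive lattices. It needs a new justification, which we do not attempt here.

We have shown that the well foundedness hypothesis of Theorem \ref{main} cannot be dropped, but not that it is necessary. The lattice of subgroups of $\ZZ^2$ is a test case. It has the finitely generated descending chain used above, but it has no infinite ascending chain and so no gap like (\ref{gap}).

\begin{question}
Is the lattice of subgroups of $\ZZ^2$ isomorphic to an initial segment of $\Dh$?
\end{question}

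\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Adamowicz, Z. [1977], Constructible semi-lattices of degrees of constructibility, in \emph{Set Theory and Hierarchy Theory V}, Lecture Notes in Math.\ 619, Springer, 1--43.
\item Barnes, J. [2021], The $\Sigma_2$ theory of $\Dh(\leq_h\cO)$ as an uppersemilattice with least and greatest element is decidable, \emph{Computability} 10, 305--325; arXiv:1704.06347.
\item Braunfeld, S. [2019], $\Lambda$-ultrametric spaces and lattices of equivalence relations, \emph{Algebra Universalis} 80; arXiv:1811.11120.
\item Galvin, F. and Prikry, K. [1973], Borel sets and Ramsey's theorem, \emph{J. Symbolic Logic} 38, 193--198.
\item Gandy, R. O. and Sacks, G. E. [1967], A minimal hyperdegree, \emph{Fund. Math.} 61, 215--223.
\item J\'onsson, B. [1953], On the representation of lattices, \emph{Math. Scand.} 1, 193--206.
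\item Kjos-Hanssen, B. [2002], \emph{Lattice Initial Segments of the Turing Degrees}, Ph.D. thesis, University of California, Berkeley; arXiv:0901.3876.
\item Kjos-Hanssen, B. and Shore, R. A. [2010], Lattice initial segments of the hyperdegrees, \emph{J. Symbolic Logic} 75, 103--130; arXiv:1408.3147, whose numbering we use.
\item Lachlan, A. H. and Lebeuf, R. [1976], Countable initial segments of the degrees of unsolvability, \emph{J. Symbolic Logic} 41, 289--300.
\item Lerman, M. [1971], Initial segments of the degrees of unsolvability, \emph{Ann. of Math.} 93, 365--389.
\item Lubarsky, R. S. [1987], Lattices of c-degrees, \emph{Ann. Pure Appl. Logic} 36, 115--118.
\item Marczewski (Szpilrajn), E. [1935], Sur une classe de fonctions de M. Sierpi\'nski et la classe correspondante d'ensembles, \emph{Fund. Math.} 24, 17--34.
\item Moschovakis, Y. N. [2009], \emph{Descriptive Set Theory}, 2nd ed., American Mathematical Society.
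\item Pudl\'ak, P. [1976], A new proof of the congruence lattice representation theorem, \emph{Algebra Universalis} 6, 269--275.
\item Sacks, G. E. [1990], \emph{Higher Recursion Theory}, Springer.
\item Shore, R. A. [2007], Local definitions in degree structures: the Turing jump, hyperdegrees and beyond, \emph{Bull. Symbolic Logic} 13, 226--239.
\item Spector, C. [1956], On degrees of recursive unsolvability, \emph{Ann. of Math.} 64, 581--592.
\item Thomason, S. K. [1970], On initial segments of hyperdegrees, \emph{J. Symbolic Logic} 35, 189--197.
\end{list}

\end{document}
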